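\documentclass[11pt]{amsart}
\usepackage[a4paper, margin=1.4in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=cyan,citecolor=cyan,urlcolor=cyan]{hyperref}

\setlist[enumerate,1]{label={\upshape(\arabic*)}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Op}{\mathsf O}
\newcommand{\Cl}{\mathsf C}
\newcommand{\Pw}{\mathcal P}
\newcommand{\RO}{\mathsf{RO}}
\newcommand{\Om}{\Omega}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ptcl}[1]{\overline{\{#1\}}}

\title[Nonspatial MT-algebras from regular open sets]{Nonspatial locally compact sober MT-algebras from regular open sets}
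\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bezhanishvili, Melzer, Raviprakash, and Suarez proved that a locally compact sober MT-algebra (McKinsey--Tarski algebra) can fail to be spatial. Their argument passes through strongly exact filters, Raney extensions, and Funayama envelopes. We give a short proof that needs none of these and makes no use of choice. Our algebra is the product of the powerset of a space with its algebra of regular open sets, and its properties are checked directly from the definitions. The construction applies to every space covered by the original one. A variant of it determines exactly which locally compact sober spaces give rise to such an example.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

An MT-algebra is a complete boolean algebra with an interior operator. These algebras go back to McKinsey and Tarski \cite{MT44}, and were developed as a setting for pointfree topology by Bezhanishvili and Raviprakash \cite{BR23,BR25}. The open elements of an MT-algebra form a frame, but this frame does not determine the algebra. It is therefore natural to ask which spatiality theorems survive the passage from frames to MT-algebras.

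One that does not is the spatiality of locally compact frames (see, e.g., \cite[Sec.~VII.6]{PP12}). For each nonempty locally compact Hausdorff space $X$ without isolated points, Bezhanishvili, Melzer, Raviprakash, and Suarez \cite[Ex.~5.12]{BMRS25} produced a nonspatial locally compact sober MT-algebra whose frame of opens is isomorphic to the frame $\Om(X)$ of open sets of $X$. This had been anticipated in \cite[Rem.~4.14]{BR25}, and it settled two problems from \cite[Sec.~9]{BR23}.

Their proof, which is the only one known to us, rests on Suarez's theory of Raney extensions \cite{Sua24a,Sua24b} (for later work connecting this theory to MT-algebras, see \cite{BRSW25,PS26}). One first shows that the strongly exact filters of $\Om(X)$ form a Raney extension that is sober but not spatial. One then takes its Funayama envelope, which is the MacNeille completion of a boolean envelope, and transfers both properties along a correspondence between Raney extensions and $T_0$-algebras. Finally, local compactness is obtained from \cite[Thm.~4.7(2)]{BR25}, whose proof uses the Hofmann--Mislove theorem for MT-algebras and, through it, Zorn's Lemma.

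Our aim is to replace all of these steps with a computation in two coordinates. We work in the product $\Pw(X)\times\RO(X)$ of the powerset and the regular open algebra of $X$, and declare the open elements to be the pairs
\[
(U,\operatorname{int}\overline U),\qquad U\in\Om(X).
\]
The points of the first factor turn out to be closed and the elements of the second factor saturated, from which sobriety follows. Compact subsets of $X$ give compact elements. The second factor has no atoms, so the algebra is not spatial. The only result we quote for this is the textbook description of $\RO(X)$.

The ingredients have a history. That $\RO(X)$ is the least dense sublocale of $X$, and so may be a dense part of $X$ with no points, is due to Isbell \cite{Isb72}. The idea of using dense open sets to witness nonspatiality is taken from \cite{BMRS25}, where they appear as a strongly exact filter; here their meet is simply the pair $(\varnothing,X)$. An interior operator on a product of two boolean algebras is used for another purpose in \cite[Ex.~3.5]{BMRS25}, and subdirect products of a spatial frame with a pointless one are studied by Ball \cite{Bal23}.

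The proof is given in Section~\ref{sec:main}, where we also recover the answers to the two problems of \cite{BR23}. Section~\ref{sec:which} is a supplement on which the proof does not depend. There we show that the topology of a locally compact sober space is the frame of opens of a nonspatial locally compact sober MT-algebra iff the space is not weakly scattered.

\section{Preliminaries}

We begin with the definitions needed to state the theorem, following \cite{BR23,BR25,BMRS25}.

\begin{definition}
An \emph{MT-algebra} is a complete boolean algebra $M$ together with a map $\square\colon M\to M$ such that, for all $a,b\in M$,
\[
\square1=1,\qquad \square(a\wedge b)=\square a\wedge\square b,\qquad \square a\le a,\qquad \square a\le\square\square a.
\]
\end{definition}

The fixpoints of $\square$ are called \emph{open}, their complements \emph{closed}, and meets of open elements \emph{saturated}. We write $\Op(M)$ and $\Cl(M)$ for the lattices of open and closed elements, respectively. The least closed element above $a$ is $\lozenge a:=\neg\square\neg a$. An element $c$ of a bounded lattice is \emph{join-irreducible} if it is nonzero and is not the join of two elements strictly below $c$.

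\begin{definition}
Let $M$ be an MT-algebra.
\begin{enumerate}
\item $M$ is \emph{spatial} if it is atomic, that is, each nonzero element lies above an atom.\footnote{Equivalently, $M$ is isomorphic to the powerset of a topological space with its interior operator (see \cite[Thm.~3.22]{BR23}).}
\item A \emph{$T_0$-element} is the meet of a saturated element and a closed element, and $M$ is a \emph{$T_0$-algebra} if each of its elements is a join of $T_0$-elements.
\item $M$ is \emph{sober} if it is a $T_0$-algebra and each join-irreducible element of $\Cl(M)$ has the form $\lozenge p$ with $p$ an atom of $M$.
\item An element $k$ is \emph{compact} if whenever $k\le\bigvee S$ with $S\se\Op(M)$, already $k\le\bigvee T$ for a finite $T\se S$. We write $a\lhd b$ if $a\le k\le b$ for some compact $k$.
\item $M$ is \emph{locally compact} if each $u\in\Op(M)$ is the join of those $v\in\Op(M)$ with $v\lhd u$.
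\end{enumerate}
\end{definition}

Since $1$ is both closed and saturated, closed elements and saturated elements are $T_0$-elements. As with topological spaces, an MT-algebra may be specified by its opens:

\begin{lemma}\label{lem:opens}
Let $B$ be a complete boolean algebra and let $L\se B$ be closed under finite meets and arbitrary joins. Then $\square a:=\bigvee\{u\in L\mid u\le a\}$ makes $B$ an MT-algebra whose set of open elements is $L$.
\end{lemma}

\begin{proof}
The element $\square a$ is the largest member of $L$ below $a$. Thus, $\square$ is order preserving, its set of fixpoints is $L$, $\square1=1$, and $\square\square a=\square a\le a$. Finally, $\square a\wedge\square b$ is a member of $L$ below $a\wedge b$, so $\square a\wedge\square b\le\square(a\wedge b)$, and the reverse inequality holds because $\square$ is order preserving.
\end{proof}

Let $X$ be a topological space. We call $X$ \emph{dense-in-itself} if it has no isolated points, and \emph{locally compact} if whenever $x\in U\in\Om(X)$, there are an open $W$ and a compact $K$ with $x\in W\se K\se U$. For $U\in\Om(X)$, put $\rho U=\operatorname{int}\overline U$, and let
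\[
\RO(X)=\{V\in\Om(X)\mid\rho V=V\}
\]
be the set of \emph{regular open} sets. We recall (see, e.g., \cite[Ch.~10]{GH09} and \cite[Sec.~II.2]{Joh82}) that $\RO(X)$, ordered by inclusion, is a complete boolean algebra with bottom $\varnothing$ and top $X$, and that $\rho\colon\Om(X)\to\RO(X)$ preserves finite meets and arbitrary joins.

\section{A direct construction}\label{sec:main}

In this section, we build the algebra and prove the main theorem. For a space $X$, consider the complete boolean algebra $\Pw(X)\times\RO(X)$, in which all operations are computed coordinatewise, and define
\[
e\colon\Om(X)\to\Pw(X)\times\RO(X),\qquad e(U)=(U,\rho U).
\]
The map $e$ preserves finite meets and arbitrary joins because each coordinate does, and it is an order embedding because of the first coordinate. Therefore, Lemma~\ref{lem:opens} applies to its image.

\begin{definition}
Let $M_X$ be the MT-algebra $\Pw(X)\times\RO(X)$ whose open elements are the $e(U)$ with $U\in\Om(X)$.
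\end{definition}

By construction, $\Op(M_X)\cong\Om(X)$. Taking complements, $F\mapsto\neg e(X\sm F)$ is an isomorphism from the lattice of closed subsets of $X$ onto $\Cl(M_X)$.

\begin{theorem}\label{thm:main}
Let $X$ be a nonempty Hausdorff dense-in-itself space.
\begin{enumerate}
\item $M_X$ is sober.
\item $M_X$ is not spatial.
\item If $X$ is locally compact, then so is $M_X$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $x\in X$, the set $X\sm\{x\}$ is open and dense, so
\[
e(X\sm\{x\})=(X\sm\{x\},X).
\]
Hence, the atom $p_x:=(\{x\},\varnothing)=\neg e(X\sm\{x\})$ is closed, and for each $V\in\RO(X)$ the element
\[
(\varnothing,V)=e(V)\wedge\bigwedge_{x\in X}e(X\sm\{x\})
\]
is saturated. Since $(A,V)=(\varnothing,V)\vee\bigvee_{x\in A}p_x$ for every $(A,V)\in M_X$, it follows that $M_X$ is a $T_0$-algebra.

If a closed set $F$ contains two distinct points, and $U,W$ are disjoint open neighborhoods of them, then $F$ is the union of the proper closed subsets $F\sm U$ and $F\sm W$. Thus, every join-irreducible closed set is a singleton. Consequently, every join-irreducible element of $\Cl(M_X)$ is of the form $\neg e(X\sm\{x\})=p_x=\lozenge p_x$, and so $M_X$ is sober.

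(2) We show that there is no atom below the nonzero element $(\varnothing,X)$. Let $V\in\RO(X)$ be nonempty. As $X$ has no isolated points, $V$ has at least two points, so it contains disjoint nonempty open sets $U$ and $W$. Then $U\se\rho U\se V\sm W$. Therefore, $0<(\varnothing,\rho U)<(\varnothing,V)$, and $(\varnothing,V)$ is not an atom.

(3) Let $U\in\Om(X)$. Suppose $W\se K\se U$ with $W$ open and $K$ compact, and set $k=(K,\rho W)$. For an open set $G$, the inclusion $K\se G$ implies $\rho W\se\rho G$, and hence
\[
k\le e(G)\iff K\se G.
\]
Since $e$ preserves joins, this says that $k\le\bigvee_i e(G_i)$ iff the open sets $G_i$ cover $K$. Thus, $k$ is compact. Moreover, $e(W)\le k\le e(U)$, so $e(W)\lhd e(U)$. By local compactness of $X$, the set $U$ is the union of all such $W$, and so $e(U)$ is the join of the corresponding $e(W)$.
\end{proof}

This gives the theorem of \cite[Ex.~5.12]{BMRS25} in its original generality:

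\begin{corollary}\label{cor:main}
For each nonempty locally compact Hausdorff dense-in-itself space $X$, for instance $X=\mathbb R$, there is a nonspatial locally compact sober MT-algebra $M$ with $\Op(M)\cong\Om(X)$.
\end{corollary}

We now turn to the two problems from \cite[Sec.~9]{BR23}. We recall that $M$ is a \emph{$T_{1/2}$-algebra} if each element is a join of elements $u\wedge c$ with $u$ open and $c$ closed, and a \emph{$T_2$-algebra} if each element is a join of elements $a$ satisfying $a=\bigwedge\{\lozenge u\mid a\le u\in\Op(M)\}$. Such an $a$ is closed, so $T_2$ implies $T_{1/2}$. In \cite{BMRS25}, the failure of $T_{1/2}$ is deduced from the spatiality of locally compact $T_{1/2}$-algebras, which is proved there with the axiom of choice. For $M_X$ it can be read off the first coordinate.

\begin{proposition}\label{prop:notTD}
If $X$ is nonempty, then $M_X$ is not a $T_{1/2}$-algebra.
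\end{proposition}

\begin{proof}
If $e(U)\wedge\neg e(W)\le(\varnothing,X)$, then $U\se W$, and so $e(U)\wedge\neg e(W)=0$. Thus, the nonzero element $(\varnothing,X)$ is not a join of elements of this form.
\end{proof}

We thus recover both negative answers given in \cite{BMRS25}. By Theorem~\ref{thm:main}, $M_{\mathbb R}$ is sober and has a spatial frame of opens without being spatial. By Proposition~\ref{prop:notTD}, the $T_0$-algebra $M_{\mathbb R}$ is not $T_2$, although its frame of opens $\Om(\mathbb R)$ is subfit and Hausdorff.\footnote{A frame is \emph{subfit} if $a\nleq b$ implies $a\vee c=1\ne b\vee c$ for some $c$, and \emph{Hausdorff} if each $a\ne1$ is the join of those $u\le a$ whose pseudocomplement is not below $a$. In $\Om(\mathbb R)$, for the former let $c$ be the complement of a point of $a\sm b$, and for the latter separate the points of $a$ from a point outside $a$.}

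\begin{remark}
No form of choice was used above. Since local compactness of $\mathbb R$ is provable in ZF, so is the existence of a nonspatial locally compact sober MT-algebra.
\end{remark}

\section{Spatiality and weakly scattered spaces}\label{sec:which}

In this last section, we show that the construction covers all possible cases once $\RO(X)$ is replaced with $\RO(F)$ for a suitable closed subspace $F$.

We recall that a space $X$ is \emph{sober} if each join-irreducible closed set is the closure of a unique point. A point $x$ of a closed set $F$ is \emph{weakly isolated} in $F$ if $x\in U\cap F\se\ptcl x$ for some open $U$, and $X$ is \emph{weakly scattered} if each nonempty closed set has a weakly isolated point. This condition is familiar from the theorems of Simmons and Isbell on spatiality of the frame of nuclei (see \cite[Sec.~7]{ABMZ19}). For $T_1$-spaces it amounts to being scattered. Since an open set meets $\ptcl x$ iff it contains $x$, a point $x\in F$ is weakly isolated in $F$ iff $\ptcl x$ has nonempty interior in $F$.

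\begin{theorem}\label{thm:which}
Let $X$ be a sober space.
\begin{enumerate}
\item If $X$ is weakly scattered, then each sober MT-algebra $M$ with $\Op(M)\cong\Om(X)$ is spatial.
\item If $X$ is not weakly scattered, then there is a nonspatial sober MT-algebra $M$ with $\Op(M)\cong\Om(X)$, which is locally compact if $X$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $e\colon\Om(X)\to\Op(M)$ be an isomorphism. For $b\in M$, let $F_b$ be the closed set with $\lozenge b=\neg e(X\sm F_b)$. For open $W$, we have $e(W)\wedge b=0$ iff $e(W)\le\square\neg b=e(X\sm F_b)$, and so
\begin{equation}\label{eq:meets}
e(W)\wedge b\ne0\iff W\cap F_b\ne\varnothing.\tag{$\dagger$}
\end{equation}
As $M$ is a $T_0$-algebra, it suffices to find an atom below each nonzero $a=s\wedge c$ with $s$ saturated and $c$ closed. Since $F_a\neq\varnothing$, there are a point $x$ and an open $U$ with $x\in U\cap F_a\se\ptcl x$. The closed set $\ptcl x$ is join-irreducible, so sobriety of $M$ gives an atom $p$ with $F_p=\ptcl x$. From $F_p\se F_a$ we get $p\le\lozenge p\le\lozenge a\le c$.

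Now suppose $s\le e(W)$. Then $e(W\cap U)\wedge a=e(U)\wedge a$, which is nonzero by \eqref{eq:meets}. Hence, $W$ meets $U\cap F_a$, which is contained in $F_p$. By \eqref{eq:meets} again, $e(W)\wedge p\ne0$, so $p\le e(W)$. Because $s$ is saturated, this yields $p\le s$. Thus, $p\le a$.

(2) Let $F$ be a nonempty closed set with no weakly isolated points. We first observe that $\RO(F)$ has no atoms. If $V$ were an atom, then each nonempty relatively open subset of $V$ would be dense in $V$, so any two of them would meet. Then $\overline V$ would be join-irreducible, so $V\se\overline V=\ptcl x$ for some $x\in F$, making $x$ weakly isolated in $F$.

Let $\rho_F$ be the map $\rho$ of the subspace $F$, and define $h\colon\Om(X)\to\RO(F)$ by $h(U)=\rho_F(U\cap F)$. Then $h$ is onto and preserves finite meets and arbitrary joins. By Lemma~\ref{lem:opens}, $M=\Pw(X)\times\RO(F)$ is an MT-algebra with open elements $e(U):=(U,h(U))$, and $\Op(M)\cong\Om(X)$. It is not spatial since no atom lies below $(\varnothing,F)$. If $X$ is locally compact, then so is $M$, by the proof of Theorem~\ref{thm:main}(3) with $h$ in place of $\rho$.

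It remains to show that $M$ is sober. For $x\in X$, consider the $T_0$-element
\[
p_x=\bigwedge\{e(U)\mid x\in U\in\Om(X)\}\wedge\neg e\big(X\sm\ptcl x\big).
\]
Its first coordinate is $\{x\}$ because $X$ is $T_0$. Its second coordinate lies below $h(U)$ if $x\in U$, and below $\neg h(U)$ if $x\notin U$, since in that case $U\se X\sm\ptcl x$. As $h$ is onto, this coordinate is either zero or an atom of $\RO(F)$, and hence it is zero. Thus, $p_x=(\{x\},\varnothing)$.

For $x\in F$, the set $F\sm\ptcl x$ is dense in $F$, so $h\big(X\sm\ptcl x\big)=F$. Also, $\neg e(X\sm F)=(F,F)$. Therefore, for each open $U$,
\[
(\varnothing,h(U))=e(U)\wedge\bigwedge_{x\in F}e\big(X\sm\ptcl x\big)\wedge\neg e(X\sm F)
\]
is a $T_0$-element. Each element of $M$ is the join of one of these and some of the $p_x$, so $M$ is a $T_0$-algebra. Finally, $e(U)\wedge p_x=0$ iff $U\se X\sm\ptcl x$, and so $\lozenge p_x=\neg e\big(X\sm\ptcl x\big)$. Since $X$ is sober, every join-irreducible element of $\Cl(M)$ is of this form. Consequently, $M$ is sober.
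\end{proof}

Combining the two parts gives the sharp form of Corollary~\ref{cor:main}:

\begin{corollary}
Let $X$ be a locally compact sober space. There is a nonspatial locally compact sober MT-algebra $M$ with $\Op(M)\cong\Om(X)$ iff $X$ is not weakly scattered.
\end{corollary}

\begin{thebibliography}{BRSW25}

\bibitem[ABMZ19]{ABMZ19}
F.~\'Avila, G.~Bezhanishvili, P.~Morandi, and A.~Zald\'ivar.
\newblock When is the frame of nuclei spatial: A new approach.
\newblock arXiv:1906.03636, 2019.

\bibitem[Bal23]{Bal23}
R.~N. Ball.
\newblock Pointless parts of completely regular locales.
\newblock arXiv:2305.00096, 2023.

\bibitem[BMRS25]{BMRS25}
G.~Bezhanishvili, S.~D. Melzer, R.~Raviprakash, and A.~L. Suarez.
\newblock Local compactness does not always imply spatiality.
\newblock arXiv:2508.01645, 2025.

\bibitem[BR23]{BR23}
G.~Bezhanishvili and R.~Raviprakash.
\newblock McKinsey--Tarski algebras: An alternative pointfree approach to topology.
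\newblock \emph{Topology Appl.}, 339:108689, 2023. arXiv:2306.13715.

\bibitem[BR25]{BR25}
G.~Bezhanishvili and R.~Raviprakash.
\newblock Local compactness in MT-algebras.
\newblock arXiv:2401.01015. Results are numbered as they are cited in \cite{BMRS25}.

\bibitem[BRSW25]{BRSW25}
G.~Bezhanishvili, R.~Raviprakash, A.~L. Suarez, and J.~Walters-Wayland.
\newblock McKinsey--Tarski algebras and Raney extensions.
\newblock arXiv:2509.01233, 2025.

\bibitem[GH09]{GH09}
S.~Givant and P.~Halmos.
\newblock \emph{Introduction to Boolean Algebras}.
\newblock Springer, New York, 2009.

\bibitem[Isb72]{Isb72}
J.~R. Isbell.
\newblock Atomless parts of spaces.
\newblock \emph{Math. Scand.}, 31:5--32, 1972.

\bibitem[Joh82]{Joh82}
P.~T. Johnstone.
\newblock \emph{Stone Spaces}.
\newblock Cambridge University Press, Cambridge, 1982.

\bibitem[MT44]{MT44}
J.~C.~C. McKinsey and A.~Tarski.
\newblock The algebra of topology.
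\newblock \emph{Ann. of Math.}, 45:141--191, 1944.

\bibitem[PP12]{PP12}
J.~Picado and A.~Pultr.
\newblock \emph{Frames and Locales: Topology without Points}.
\newblock Birkh\"auser, Basel, 2012.

\bibitem[PS26]{PS26}
R.~Prezado and A.~L. Suarez.
\newblock A general framework for the faithful pointfree representation of $T_0$-spaces.
\newblock arXiv:2606.28691, 2026.

\bibitem[Sua24a]{Sua24a}
A.~L. Suarez.
\newblock Raney extensions: a pointfree theory of $T_0$ spaces based on canonical extension.
\newblock arXiv:2405.02990, 2024.

\bibitem[Sua24b]{Sua24b}
A.~L. Suarez.
\newblock Raney extensions of frames: topological aspects.
\newblock arXiv:2405.13437, 2024.

\end{thebibliography}

\end{document}
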